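\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\title{The Lieb--Nachtergaele Conjectures for Peierls--Hubbard Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We settle three conjectures made by Lieb and Nachtergaele in 1995 on the shape of half-filled Peierls--Hubbard rings with $4k$ sites, where reflection positivity fails. Our main result is that, whenever the infinite chain has a unique minimizer with two distinct nonzero bonds, every minimizer on every sufficiently long even ring has period two exactly. This holds for every Hubbard interaction $U$ and needs no smoothness of the elastic energy. The proof combines a Lee--Yang theorem for the Hubbard model with a commutator identity for its Yangian charge, which turns bond alternation into a positive source term. We also show that the assumption of distinct bonds cannot be dropped, that every ring with $4k$ sites loses period two for a suitable elastic energy, and that increasing $U$ can destroy period two.
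\end{abstract}

\section{Introduction}
The Hubbard Hamiltonian on a ring of even length $L$, with hoppings $t=(t_j)_{j\in\mathbb Z/L\mathbb Z}$ and interaction $U\in\mathbb R$, is
\begin{align}
H(t)=-\sum_{j,\sigma}\bigl(t_jc^*_{j\sigma}c_{j+1,\sigma}+\bar t_jc^*_{j+1,\sigma}c_{j\sigma}\bigr)
+U\sum_j\bigl(n_{j\uparrow}-\tfrac12\bigr)\bigl(n_{j\downarrow}-\tfrac12\bigr).
\label{eq:H}
\end{align}
It acts on the full Fock space of spin-$\frac12$ fermions, and $n_{j\sigma}=c^*_{j\sigma}c_{j\sigma}$. The shifts by $\frac12$ fix the chemical potential at half filling. Up to a gauge transformation, $H(t)$ depends only on the moduli $|t_j|$ and the flux $\Phi=\arg\prod_jt_j$. For $t\in[0,\infty)^L$, let $\lambda^\Phi(t)$ be the lowest eigenvalue with these moduli and flux $\Phi$.

This is the standard model for the $\pi$-electrons of an annulene $(\mathrm{CH})_L$ and, as $L\to\infty$, of polyacetylene \cite{LHS,SSH}. The case $U=0$ is the H\"uckel model. Each $t_j$ encodes a bond length, and the molecule takes the shape that minimizes the sum of its electronic and elastic energies. Without a magnetic field, $\Phi=0$.

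\subsection{Flux and period-two configurations}
Let $d(a,b)$ be the configuration with value $a$ on even bonds and $b$ on odd bonds. We say that it has \emph{period two}, allowing $a=b$. Put
\begin{align}
\ell_L(a,b)=\frac2L\lambda^0(d(a,b)),\qquad \ell_\infty=\lim_{L\to\infty}\ell_L .
\end{align}

\begin{definition}[Minimization problems \cite{LN}]
A function $f:[0,\infty)\to\mathbb R$ is \emph{admissible} if it is continuous and $f(p)\ge Cp$ for some $C>4$ and all large $p$. The \emph{zero-flux problem} is to minimize
\begin{align}
\E_L(t)=\lambda^0(t)+\sum_jf(t_j),\qquad t\in[0,\infty)^L .
\end{align}
Write $e_L(a,b)=\ell_L(a,b)+f(a)+f(b)$ for $L\le\infty$. The \emph{infinite-chain problem} is to minimize $e_\infty(a,b)$ over $a\ge b\ge0$.
\end{definition}

Set $\Phi_L=0$ for $L\equiv2\pmod4$ and $\Phi_L=\pi$ for $L\equiv0\pmod4$.

\begin{theorem}[Lieb--Nachtergaele {\cite[Theorems 1 and 3(i)]{LN}}]
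\label{thm:LN}
Let $f$ be admissible.
\begin{enumerate}
\item[(i)] The minimum of $\lambda^\Phi(t)+\sum_jf(t_j)$ over both $t$ and $\Phi$ is attained at flux $\Phi_L$ by a period-two configuration.
\item[(ii)] Suppose the infinite-chain problem has a unique minimizer $(x,y)$. Then any sequence of zero-flux minimizers satisfies $\norm{t-d(x,y)}_\infty\to0$ as $L\to\infty$, after suitable translations.
\end{enumerate}
\end{theorem}

Part (i) rests on reflection positivity, which holds at flux $\Phi_L$. For $L\equiv0\pmod4$ this is not the physical flux.

\subsection{The three conjectures}
Peierls \cite{Peierls}, Fr\"ohlich \cite{Frohlich}, and Longuet-Higgins and Salem \cite{LHS} showed that bond alternation lowers the energy of a long H\"uckel chain. Whether some other distortion does better is a separate question. Kennedy and Lieb \cite{KL} answered it for $U=0$ and quadratic $f$: minimizers have period two for every even $L$. Their convexity argument uses both assumptions. That model has since been studied on odd rings \cite{GS} and at positive temperature \cite{GKS}, and Mastropietro \cite{Mastropietro} treated the Peierls instability for weakly interacting spinless fermions.

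For general $U$ and $f$, Lieb and Nachtergaele proved Theorem~\ref{thm:LN} and gave a ring of eight sites whose minimizer does not have period two. They made three conjectures about the zero-flux problem \cite[Sec.~1]{LN}.
\begin{enumerate}
\item For each $L\equiv0\pmod 4$, there is an admissible $f$ for which no minimizer has period two.
\item For each admissible $f$ with a unique infinite-chain minimizer, all minimizers have period two once $L$ is even and large.
\item For fixed $f$ and $L\equiv0\pmod4$, if there is a period-two minimizer at some $U_0\ge0$, then there is one at every $U>U_0$.
\end{enumerate}
As far as we know, all three have remained open. The second carries the physical content: it says that a long ring alternates exactly, and not only asymptotically. We prove it at every interaction strength, provided the infinite chain alternates.

\begin{theorem}[Exact bond alternation]
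\label{thm:main}
Let $U\in\mathbb R$ and let $f$ be admissible. Suppose that the infinite-chain problem has a unique minimizer $(x,y)$, and that $x>y>0$. Then for all sufficiently large even $L$, every zero-flux minimizer has period two.
\end{theorem}

The next theorem proves Conjecture~1, shows that Conjecture~2 is false without the restriction $x\ne y$, and disproves Conjecture~3.

\begin{theorem}[Loss of period two]
\label{thm:examples}
In the zero-flux problem, the following hold.
\begin{enumerate}
\item[(i)] For every $U\in\mathbb R$ and $L\equiv0\pmod4$, there is an admissible $f$ for which no minimizer has period two.
\item[(ii)] For $U=0$, there is an admissible $f$ with unique infinite-chain minimizer $(1,1)$ such that, for infinitely many $L\equiv0\pmod 4$, no minimizer has period two.
\item[(iii)] For every $U_1>0$ and $L\equiv0\pmod4$, there is an admissible $f$ such that every minimizer has period two at $U=0$ and none does at $U=U_1$.
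\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
For $U=0$ and $f\in C^2(0,\infty)$, the classical energy gain of order $\delta^2\log(1/\delta)$ excludes $x=y>0$. For $U\neq0$ the same is expected, but we do not prove it. Our results do not cover Conjecture~2 in the special cases $y=0$, or $x=y$ with $U\ne0$. Part (iii) does not decide Conjecture~3 restricted to quadratic $f$.
\end{remark}

To prove Theorem~\ref{thm:main}, we show that at flux $\Phi_L$ a deviation of size $\Delta$ from period two costs at least $L^{-C}\Delta^2$. Changing the flux alters this cost by at most $e^{-c\sqrt L}\Delta^2$. The second estimate needs a lower bound on excitation energies for nonuniform hoppings and arbitrary $U$, where neither perturbation theory nor the Bethe ansatz applies. We obtain it from the Yangian charge of Uglov and Korepin \cite{UK}. This charge is conserved on the uniform infinite chain, and on an alternating ring its time derivative has a sign.

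\section{Staggered Positivity}
\label{sec:positivity}
For real hoppings, a particle--hole transformation of the down spins changes the sign of $U$ \cite[Sec.~2]{LN}. We therefore assume $U\ge0$ until Section~\ref{sec:examples}. In this section the $t_j$ are arbitrary complex numbers and $L\ge4$.

On the one-particle space $\mathbb C^L\otimes\mathbb C^2$, set
\begin{align}
T=\sum_jt_j|j\rangle\langle j+1|\otimes1,\qquad X=-(T+T^*),\qquad
\g=\sum_j(-1)^j|j\rangle\langle j|\otimes\sigma^z .
\end{align}
Then $\g^2=1$ and $\g T=-T\g$. Write $\dd\Gamma$ for second quantization. For a $2\times2$ matrix $\sigma^a$, with $a\in\{x,y,z,+,-\}$ and $\sigma^\pm=\frac12(\sigma^x\pm\ii\sigma^y)$, define
\begin{align}
S_j^a=c_j^*\sigma^ac_j,\qquad J_j^a=t_jc_j^*\sigma^ac_{j+1}-\bar t_jc_{j+1}^*\sigma^ac_j .
\end{align}
Their sums over $j$ are $S^a$ and $J^a$.

\begin{definition}[Staggered quantization]
For a one-particle matrix $A$, let
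\begin{align}
\widehat A=\dd\Gamma(\g A)-\tfrac12\tr(\g A).
\end{align}
In particular, $N:=\widehat1=\sum_jN_j$, with $N_j=(-1)^jS_j^z$, is the staggered magnetization.
\end{definition}
If $p_{j\sigma}$ are the coordinate projections, then
\begin{align}
H=\dd\Gamma(X)-U\sum_j\widehat p_{j\uparrow}\widehat p_{j\downarrow}.
\label{eq:ferro}
\end{align}
In these variables the interaction is ferromagnetic, so the contraction method of Asano \cite{Asano} and Lieb--Sokal \cite{LS} applies. Call a polynomial \emph{stable} if it either vanishes identically or has no zero with all variables in the open right half-plane.

\begin{lemma}[Lee--Yang property]
\label{lem:LY}
For $A_1,\dots,A_m\ge0$ and $\tau_1,\dots,\tau_m\ge0$, the polynomial
\begin{align}
P(z)=\Tr\prod_{k=1}^me^{-\tau_kH}(1+z_k\widehat A_k)
\label{eq:LY}
\end{align}
is stable. Moreover, $\Tr e^{-\beta(H-zN)}\ne0$ for $\beta>0$ and $\re z>0$.
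\end{lemma}
\begin{proof}
First let $U=0$ and $A_k=|v_k\rangle\langle v_k|$. We have $e^{sH}\widehat Ae^{-sH}=\widehat{A'}$ with $A'=e^{-sX}Ae^{-sX}$. After changing the $v_k$, we may thus collect all the exponentials into $e^{-\beta H}$, where $\beta=\sum_k\tau_k$. Wick's theorem gives $P(z)=P(0)\det(1+ZK)$, where $Z=\operatorname{diag}(z_k)$ and
\begin{align}
K_{kl}=\tfrac12\bigl\langle v_l,\bigl(\sgn(l-k)-\tanh(\beta X/2)\bigr)\g v_k\bigr\rangle .
\end{align}
Since $\g$ anticommutes with $X$, we have $K^*=-K$. Hence $Z^{-1}+K$ has positive definite real part and is invertible.

Stability is preserved by identifying variables and, by Hurwitz's theorem, under limits. We need two further standard operations. Let $q_0+q_1z+q_2z^2+\cdots$ be stable, with coefficients depending on other variables. Then
\begin{enumerate}
\item[(a)] $q_0+q_1z$ is stable;
\item[(b)] if the degree in $z$ is at most two, $q_0+\kappa q_2$ is stable for every $\kappa\ge0$.
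\end{enumerate}
Indeed, assume the polynomial is nonzero, replace $z$ by $z+\varepsilon$, and fix the other variables in the right half-plane. The polynomial then factors as $q_0\prod_i(1+w_iz)$ with $q_0\ne0$ and $\re w_i>0$. Neither $z^{-1}+\sum_iw_i$ nor $1+\kappa w_1w_2$ can vanish. Now let $\varepsilon\downarrow0$.

A general $A\ge0$ is a sum of positive rank-one matrices $A^{(i)}$, and (a) turns $\prod_i(1+z\widehat{A^{(i)}})$ into $1+z\widehat A$. Likewise, (b) turns $(1+z\widehat p_{j\uparrow})(1+z\widehat p_{j\downarrow})$ into $1+\kappa\widehat p_{j\uparrow}\widehat p_{j\downarrow}$. The product formula for \eqref{eq:ferro} now proves stability for all $U\ge0$. Finally, $\Tr e^{-\beta(H-zN)}$ is the locally uniform limit of $\Tr[e^{-\beta H/m}(1+\beta zN/m)]^m$, and it is positive for real $z$.
\end{proof}

For the rest of this section, suppose that $H$ has a unique ground state $\Omega$, with energy $E_0$. It is a spin singlet, so $\langle N\rangle=0$, where $\langle\,\cdot\,\rangle$ is expectation in $\Omega$. Put $\widetilde H=H-E_0$ and
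\begin{gather}
\langle O;O'\rangle_\tau=\langle Oe^{-\tau\widetilde H}O'\rangle-\langle O\rangle\langle O'\rangle,\\
G(\tau)=\langle N;N\rangle_\tau,\qquad G_i(\tau)=\langle N;N_i\rangle_\tau,\qquad
G_{ik}=\langle N_iN_k\rangle,\qquad\chi=\int_0^\infty G(\tau)\,\dd\tau .
\end{gather}
The sign of $G_{ik}$ is known from Lieb's spin-reflection positivity \cite{Lieb89,SQT}, and \eqref{eq:domination} below is an analogue of Weingarten's inequality \cite{Weingarten}.

\begin{lemma}[Correlation bounds]
\label{lem:corr}
Let $\tau\ge0$. If $A,B\ge0$, then $\langle\widehat A;\widehat B\rangle_\tau\ge0$. For Hermitian $A,B$ and sites $i\ne k$,
\begin{align}
|\langle\widehat A;\widehat B\rangle_\tau|&\le\norm A\norm B\,G(\tau),\label{eq:domination}\\
|\langle N;S_i^+S_k^--S_k^+S_i^-\rangle_\tau|&\le2\sqrt{G_{ik}\,G_i(\tau)\,G_k(\tau)} .\label{eq:triangle}
\end{align}
\end{lemma}
\begin{proof}
Normalizing \eqref{eq:LY} and sending $\tau_1\to\infty$ gives stable ground-state polynomials with constant term one. For $A\ge0$, stability of $1+z\langle\widehat A\rangle$ gives $\re\langle\widehat A\rangle\ge0$. The same holds for $\norm A-A$, so $\langle\widehat A\rangle$ is purely imaginary. The polynomial with two insertions is
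\[
zw\bigl[(z^{-1}+\langle\widehat A\rangle)(w^{-1}+\langle\widehat B\rangle)+\langle\widehat A;\widehat B\rangle_\tau\bigr].
\]
The product in brackets takes every value outside $(-\infty,0]$. Hence $\langle\widehat A;\widehat B\rangle_\tau\ge0$. Applying this to the four pairs $\norm A\pm A$, $\norm B\pm B$ and adding in twos gives \eqref{eq:domination}.

For \eqref{eq:triangle}, use the insertions
\[
O_1=(-1)^i(S_i^z+\ii S_i^x),\qquad O_2=(-1)^k(S_k^z+\ii S_k^y).
\]
They are the staggered quantizations of $|i\rangle\langle i|\otimes(1-\sigma^y)\ge0$ and $|k\rangle\langle k|\otimes(1+\sigma^x)\ge0$. By rotation invariance, spin correlations of orders one, two and three are zero, multiples of $\delta^{ab}$, and multiples of $\epsilon^{abc}$, respectively. Therefore
\[
\langle(1+z_3N)e^{-\tau\widetilde H}(1+z_1O_1)(1+z_2O_2)\rangle
=1+G_{ik}z_1z_2+G_iz_1z_3+G_kz_2z_3-\Theta z_1z_2z_3,
\]
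where $\Theta=(-1)^{i+k}\langle N;S_i^xS_k^y\rangle_\tau$. The left side of \eqref{eq:triangle} equals $|\Theta|$.

Substitute $z_m=r_m/w$ with $r_m>0$. The cubic $w^3+pw-q$, where
\[
p=G_{ik}r_1r_2+G_ir_1r_3+G_kr_2r_3,\qquad q=\Theta r_1r_2r_3,
\]
has no root with positive real part. Its roots sum to zero, so they are purely imaginary, and $27|q|^2\le4p^3$. The infimum of $p^3/(r_1r_2r_3)^2$ is $27G_{ik}G_iG_k$, which proves \eqref{eq:triangle}.
\end{proof}

The next lemma combines the subharmonicity argument of Penrose--Lebowitz \cite{PL} and Guerra--Rosen--Simon \cite{GRS} with Newman's Gaussian bound \cite{Newman}.

\begin{lemma}[Gap from susceptibility]
\label{lem:gap}
The spectral gap $\gamma$ of $H$ satisfies $9\gamma\chi\ge1$.
\end{lemma}
\begin{proof}
Let $u_1(z)\ge u_2(z)$ be the two largest real parts of the eigenvalues of $zN-H$, counted with multiplicity. Put $Z_\beta(z)=\Tr e^{\beta(zN-H)}$. By Lemma~\ref{lem:LY}, $Z_\beta^{1/\beta}$ is holomorphic and zero-free in $\re z>0$. These functions are locally bounded and converge on the positive axis as $\beta\to\infty$. By the theorems of Vitali and Hurwitz, $\beta^{-1}\log|Z_\beta|$ converges to a harmonic function. The limit is $u_1$, because $e^{-\beta u_1}Z_\beta$ is a nonzero trigonometric sum in $\beta$ plus $o(1)$.

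The sum $u_1+u_2$ is the logarithm of the spectral radius of $\wedge^2e^{zN-H}$, so it is subharmonic \cite{Vesentini}. Thus $v=u_2-u_1+\re z$ is subharmonic in $\re z>0$. It is continuous up to the imaginary axis and nonpositive there.

The largest eigenvalue $L$ of $N$ is simple, and the next is $L-1$. Hence $u_1+u_2\le(2L-1)\re z+2\norm H$. For $|z|>2\norm H$, some eigenvalue of $zN-H$ lies within $\norm H$ of $zL$, so $u_1\ge L\re z-\norm H$. It follows that $v\le4\norm H$ throughout the half-plane. The Phragm\'en--Lindel\"of principle gives $v\le0$. Together with spin-flip symmetry, this shows that the two lowest eigenvalues of $H-hN$ satisfy
\begin{align}
E_1(h)-E_0(h)\ge|h|,\qquad h\in\mathbb R.
\label{eq:fieldgap}
\end{align}

The function $Z_\beta$ is even and of exponential type, and its zeros are imaginary. Its Hadamard product gives $Z_\beta(h)\le Z_\beta(0)\exp\bigl(h^2Z_\beta''(0)/2Z_\beta(0)\bigr)$. As $\beta\to\infty$, we obtain $E_0(h)\ge E_0-\chi h^2$.

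Let $\Psi$ be a normalized first excited state, and choose the sign of $h$ so that $h\langle\Psi,N\Psi\rangle\ge0$. Since $|\langle\Psi,N\Omega\rangle|^2\le\gamma\chi$, the min--max principle on the span of $\Omega$ and $\Psi$ gives $E_1(h)\le E_0+\gamma+|h|\sqrt{\gamma\chi}$. By \eqref{eq:fieldgap},
\[
|h|\le\gamma+|h|\sqrt{\gamma\chi}+\chi h^2 .
\]
This forces $\chi>0$, and the choice $|h|=\sqrt{\gamma/\chi}$ proves the lemma.
\end{proof}

The charge of \cite{UK} contains the kernel $\sgn(k-i)$. On the ring we replace it by a sawtooth.

\begin{definition}[Ring charge]
Let $w$ be the odd $L$-periodic function with $w(0)=0$ and $w(r)=1-2r/L$ for $0<r<L$. Define the anti-Hermitian operators
\begin{align}
W=\sum_{i,k}w(k-i)S_i^+S_k^-,\qquad Q=J^z-UW .
\end{align}
\end{definition}

\begin{lemma}[Charge balance]
\label{lem:balance}
For arbitrary hoppings,
\begin{align}
[H,Q]=2\sum_j\bigl(|t_j|^2-|t_{j-1}|^2\bigr)S_j^z+\frac{2U}L\bigl(J^+S^--S^+J^-\bigr).
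\label{eq:commutator}
\end{align}
Consequently,
\begin{align}
\widetilde HQ\Omega=\Bigl(2\sum_j\bigl(|t_j|^2-|t_{j-1}|^2\bigr)S_j^z-\frac{2U}LJ^z\Bigr)\Omega .
\label{eq:balance}
\end{align}
\end{lemma}
\begin{proof}
Let $K_{j\sigma}=t_jc^*_{j\sigma}c_{j+1,\sigma}+\text{h.c.}$ and
\[
V_j=(n_{j\downarrow}-n_{j+1,\downarrow})K_{j\uparrow}-(n_{j\uparrow}-n_{j+1,\uparrow})K_{j\downarrow}.
\]
The commutator of the interaction with $J_j^z$ is $UV_j$. Also, $[X,T-T^*]=2[T,T^*]$ is diagonal, with entries $2(|t_j|^2-|t_{j-1}|^2)$. Hence
\begin{align}
[H,J^z]=2\sum_j\bigl(|t_j|^2-|t_{j-1}|^2\bigr)S_j^z+U\sum_jV_j .
\label{eq:HJ}
\end{align}
Next, $[H,S_j^\pm]=J_j^\pm-J_{j-1}^\pm$ and $w(r)-w(r-1)=\delta_{r,0}+\delta_{r,1}-2/L$. Summation by parts gives
\begin{align}
[H,W]=\sum_j\bigl[J_j^+(S_j^-+S_{j+1}^-)-(S_j^++S_{j+1}^+)J_j^-\bigr]-\frac2L\bigl(J^+S^--S^+J^-\bigr).
\label{eq:HW}
\end{align}
To evaluate the bracket, put $E^\sigma_{pq}=c^*_{p\sigma}c_{q\sigma}$. On reordering the fermions, the quadratic terms cancel, and the bracket becomes $t_jM_{j,j+1}-\bar t_jM_{j+1,j}$, where
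\[
M_{pq}=\sum_{r\in\{p,q\}}\bigl(E^\downarrow_{pr}E^\uparrow_{rq}-E^\uparrow_{pr}E^\downarrow_{rq}\bigr)
=(n_{p\downarrow}-n_{q\downarrow})E^\uparrow_{pq}-(n_{p\uparrow}-n_{q\uparrow})E^\downarrow_{pq}.
\]
So the bracket is $V_j$, and \eqref{eq:HJ}--\eqref{eq:HW} give \eqref{eq:commutator}. Finally, $S^\pm\Omega=0$ and $[S^+,J^-]=J^z$ give \eqref{eq:balance}.
\end{proof}

\section{Proof of Main Result}
\label{sec:main}
Fix $0<y_1<y_2<x_1<x_2$, and define the box
\begin{align}
\mathcal T_L=\{t:\ t_j\in[x_1,x_2]\text{ for even }j,\quad t_j\in[y_1,y_2]\text{ for odd }j\}.
\end{align}
In this section and the next, $c,C>0$ depend only on $U$ and these four numbers, and may change from line to line. The length $L$ is even and sufficiently large in terms of the same data. We write $n=L/2$.

\subsection{The reflection defect}
\begin{definition}[Defect]
Let $t^{(j)}$ be the period-two configuration that agrees with $t$ on bonds $j$ and $j+1$. For a function $g$ of the hoppings, set
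\begin{align}
\F[g](t)=g(t)-\frac1L\sum_jg(t^{(j)}),\qquad \Delta(t)=\max_j|t_{j+1}-t_{j-1}| .
\end{align}
\end{definition}
The elastic energy $\sum_jf(t_j)$ has zero defect. Therefore
\begin{align}
\F[\lambda^0](t)=\F[\E_L](t)\le0\qquad\text{for every zero-flux minimizer }t.
\label{eq:minimizer}
\end{align}
We will compare $\lambda^0$ with the free energy at the reflection-positive flux,
\begin{align}
\varphi(t)=-\beta^{-1}\log\Tr e^{-\beta H},\qquad\beta=L^3,\quad\Phi=\Phi_L .
\end{align}
Place this flux on bond $L$, and write $\langle\,\cdot\,\rangle_t$ for the Gibbs state. Inside such an expectation, $O(s)=e^{-sH}Oe^{sH}$ evolves with the same Hamiltonian.

Let $t^+$ and $t^-$ be the two configurations symmetric under $j\mapsto L-j$ that agree with $t$ on bonds $0,\dots,n$ and $n,\dots,L$, respectively. Set
\begin{align}
D=\beta\bigl[\varphi(t)-\tfrac12\varphi(t^+)-\tfrac12\varphi(t^-)\bigr].
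\end{align}
The inequality $D\ge0$ is Lieb's reflection inequality \cite{Lieb94}. We need its proof with insertions, which we give in the Majorana formalism of \cite{JP,JJ}.

\begin{lemma}[Reflection with insertions]
\label{lem:RP}
For $t\in[0,\infty)^L$, we have $0\le D\le\beta\F[\varphi](t)$. If $O_1,\dots,O_m$ are even operators on the sites $1,\dots,n$, and $0\le s_1\le\dots\le s_m\le\beta$, then
\begin{align}
\Bigl|\Bigl\langle\prod_kO_k(s_k)\Bigr\rangle_t-\Bigl\langle\prod_kO_k(s_k)\Bigr\rangle_{t^+}\Bigr|
\le\sqrt{e^{2D}-1}\,\prod_k\norm{O_k}.
\label{eq:insertions}
\end{align}
\end{lemma}
\begin{proof}
For $1\le j\le L$, write $c_{j\uparrow}=\frac12\ii^j(\gamma_j^1+\ii\gamma_j^2)$ and $c_{j\downarrow}=\frac12\ii^j(\gamma_j^3+\ii\gamma_j^4)$. Since $e^{\ii\Phi_L}\ii^{-L}=-1$,
\[
H=-\frac12\sum_{j=1}^L\sum_{a=1}^4t_j\,\ii\gamma_j^a\gamma_{j+1}^a-\frac U4\sum_{j=1}^L\gamma_j^1\gamma_j^2\gamma_j^3\gamma_j^4,
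\qquad\gamma^a_{L+1}:=-\gamma^a_1 .
\]
Let $\vartheta$ be the antilinear automorphism with $\vartheta\gamma_j^a=\gamma_{L+1-j}^a$. For operators $A,B$ on the sites $1,\dots,n$, put $A\circ B=A\vartheta(B)$ if both are even, and $A\circ B=\ii A\vartheta(B)$ if both are odd. With $\tr_0$ the normalized trace,
\[
(A\circ B)(A'\circ B')=AA'\circ BB',\qquad\tr_0(A\circ B)=\tr_0A\;\overline{\tr_0B}.
\]
Let $H_\pm$ be the open-chain Hamiltonians of $t^\pm$ on the sites $1,\dots,n$. Then
\[
H=H_+\circ1+1\circ H_--\frac12\sum_a\bigl(t_n\,\gamma_n^a\circ\gamma_n^a+t_L\,\gamma_1^a\circ\gamma_1^a\bigr).
\]

Expand in a Dyson series in the last sum. Its coefficients define a finite positive measure on finite lists of insertion times and Majorana operators. For such a list, let $\Xi_\pm$ be the time-ordered normalized trace with Hamiltonian $H_\pm$. Let $\Xi_O$ be the trace defining $\Xi_+$ with each $O_k$ also inserted at time $s_k$. In $L^2$ of this measure, the normalized partition functions of $t$ and $t^\pm$ are $\langle\Xi_-,\Xi_+\rangle$ and $\norm{\Xi_\pm}^2$. Thus $e^{-D}$ is the cosine of the angle between $\Xi_+$ and $\Xi_-$, and $D\ge0$.

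The two expectations in \eqref{eq:insertions} are $\langle\Xi_-,\Xi_O\rangle/\langle\Xi_-,\Xi_+\rangle$ and $\langle\Xi_+,\Xi_O\rangle/\norm{\Xi_+}^2$. Decomposing $\Xi_-$ along $\Xi_+$ shows that they differ by at most the tangent of the angle times $\norm{\Xi_O}/\norm{\Xi_+}$. The square of this ratio is an expectation at $t^+$ with insertions $O_k\circ O_k$. By H\"older's inequality it is at most $\prod_k\norm{O_k}^2$. This proves \eqref{eq:insertions}.

Since $\varphi(d(a,b))$ is symmetric in $a$ and $b$,
\[
\F[\varphi](t)=\tfrac12\F[\varphi](t^+)+\tfrac12\F[\varphi](t^-)+D/\beta .
\]
By translation invariance, the same holds for reflection through any bond. It remains to show $\F[\varphi]\ge0$, which is the usual chessboard argument. Minimize $\F[\varphi]$ over the configurations with entries in a fixed finite set. Reflections of minimizers are minimizers. Reflecting through the last bond of an alternating run of $r\ge2$ bonds produces a run of $2r-1$ bonds or a period-two configuration. So some minimizer has period two, and the minimum is zero.
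\end{proof}

\subsection{Strict reflection positivity}
A hopping beyond the reflection plane can be recovered from time-dependent measurements on the near side. This makes the reflection inequality quantitative.

\begin{lemma}[Quadratic defect]
\label{lem:strict}
For $t\in\mathcal T_L$, we have $\F[\varphi](t)\ge L^{-C}\Delta(t)^2$.
\end{lemma}
\begin{proof}
We use only that $y_1\le t_j\le x_2$. After a translation, $\Delta(t)=|t_{n+1}-t_{n-1}|=|t_{n+1}-t^+_{n+1}|$. By Lemma~\ref{lem:RP}, we may assume $D\le1$, and it suffices to prove $\Delta(t)\le L^C\sqrt D$.

Define the even operators
\[
\alpha_j=(c_{n\downarrow}+c^*_{n\downarrow})c_{j\uparrow},\qquad
I_j=t_j(c^*_{j\uparrow}c_{j+1,\uparrow}-c^*_{j+1,\uparrow}c_{j\uparrow}).
\]
For $j$ near $n$, they satisfy
\begin{align}
I_j=I_{j-1}+[H,\alpha_j^*\alpha_j],\qquad[\alpha_j,I_j]=t_j\alpha_{j+1},\qquad\alpha_j^*\alpha_j+\alpha_j\alpha_j^*=1 .
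\end{align}
Starting from $\alpha_n$ and $I_{n-1}$, these relations produce $I_n$, $\alpha_{n+1}$, $I_{n+1}$, $t_{n+1}\alpha_{n+2}$, and finally the scalar $t_{n+1}^2$. By the Leibniz rule, $t_{n+1}^2$ is therefore a fixed finite linear combination of products
\begin{align}
\operatorname{ad}_H^{p_1}(O_1)\cdots\operatorname{ad}_H^{p_m}(O_m),\qquad O_k\in\{\alpha_n,\alpha_n^*,I_{n-1}\}.
\label{eq:words}
\end{align}
The coefficients are bounded and depend only on $t_n$. They and the operators $O_k$ are the same for $t$ and $t^+$.

Fix one such product, and let $p=\sum_kp_k$. Let $\psi(s)$ be the difference of expectations in \eqref{eq:insertions}. Up to sign, the difference of the two expectations of \eqref{eq:words} is a derivative of $\psi$ of order $p$ at zero. On the simplex $0\le s_1\le\dots\le s_m\le\varepsilon$, with $\varepsilon\le1/L$, we have $|\psi|\le C\sqrt D$.

The derivatives of $\psi$ of order $p+1$ on this simplex are at most $L^C\Delta(t)$. To see this, differentiate along the segment from $t^+$ to $t$ by Duhamel's formula, and use $\norm H\le CL$, $\beta=L^3$ and $\norm{t-t^+}_\infty\le L\Delta(t)$.

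The Taylor polynomial of degree $p$ is thus bounded on the simplex by $C\sqrt D+L^C\varepsilon^{p+1}\Delta(t)$. After rescaling, equivalence of norms on polynomials bounds its coefficients of degree $p$. Summing over the products \eqref{eq:words} gives
\[
2y_1\Delta(t)\le|t_{n+1}^2-(t^+_{n+1})^2|\le C\varepsilon^{-C}\sqrt D+L^C\varepsilon\,\Delta(t).
\]
Choose $\varepsilon$ to be a sufficiently large negative power of $L$ and absorb the last term.
\end{proof}

\subsection{Removing the flux}
\begin{theorem}[Flux insensitivity]
\label{thm:flux}
For every $t\in\mathcal T_L$ and every flux $\Phi$, the ground state is unique, the spectral gap is at least $c/L$, and
\begin{align}
|\lambda^\Phi(t)-\lambda^0(t)|\le e^{-c\sqrt L}.
\end{align}
\end{theorem}
The proof is in Section~\ref{sec:flux}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the box with $y_1<y<y_2<x_1<x<x_2$, and put $R=\lambda^0-\varphi$. Apply Theorem~\ref{thm:flux} on a slightly larger box. The gap gives $|\varphi-\lambda^{\Phi_L}|\le4^Le^{-cL^2}$, so $|R|\le e^{-c\sqrt L}$ there.

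Let $\norm u_\infty\le1$. Then $|\partial_u^3R|\le L^C$ on the larger box. For $\lambda^0$ this follows from the gap and perturbation theory, and for $\varphi$ from Duhamel's formula. A second difference with step $\varepsilon=e^{-c\sqrt L/3}$ now gives
\begin{align}
|\partial_u^2R|\le4\varepsilon^{-2}e^{-c\sqrt L}+\varepsilon L^C\le e^{-c'\sqrt L}\qquad\text{on }\mathcal T_L,
\label{eq:C2}
\end{align}
for some $c'>0$.

For $t\in\mathcal T_L$, let $\bar t=L^{-1}\sum_jt^{(j)}$. This is the period-two configuration with the same even and odd averages as $t$. Since $R$ is translation invariant, $\nabla R(\bar t)$ has period two, so it is orthogonal to $t-\bar t$. The constant and linear terms therefore cancel when $\F[R](t)$ is expanded about $\bar t$. Both $t$ and the $t^{(j)}$ lie within $L\Delta(t)$ of $\bar t$. By \eqref{eq:C2} and Lemma~\ref{lem:strict},
\begin{align}
\F[\lambda^0](t)=\F[\varphi](t)+\F[R](t)\ge\bigl(L^{-C}-L^2e^{-c'\sqrt L}\bigr)\Delta(t)^2 .
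\label{eq:final}
\end{align}
For large $L$, the coefficient is positive, and Theorem~\ref{thm:LN}(ii) places every zero-flux minimizer in $\mathcal T_L$ after a translation. Comparing \eqref{eq:final} with \eqref{eq:minimizer} gives $\Delta(t)=0$.
\end{proof}

\section{Proof of Flux Insensitivity}
\label{sec:flux}
Let $\mathcal U_L$ be the connected set of complex hoppings with $|t_j|\in[x_1,x_2]$ for even $j$ and $|t_j|\le y_2$ for odd $j$. On this set,
\begin{align}
(-1)^j\bigl(|t_j|^2-|t_{j-1}|^2\bigr)\ge\delta:=x_1^2-y_2^2>0 .
\label{eq:alternation}
\end{align}

\begin{theorem}[Decay of staggered correlations]
\label{thm:decay}
For every $t\in\mathcal U_L$, the ground state is unique and
\begin{align}
\gamma\ge c/L,\qquad G(\tau)\le G(0)e^{-\mu\tau},\qquad\text{where }\mu=c/\sqrt L .
\end{align}
\end{theorem}
\begin{proof}
First suppose that the ground state is unique. We have $J^z=\widehat{A_J}$, where $A_J=\g(T-T^*)\sigma^z$ is Hermitian and $\norm{A_J}\le2x_2$. By \eqref{eq:alternation}, the balance \eqref{eq:balance} takes the form
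\begin{align}
\widetilde HQ\Omega=\widehat{A_0}\Omega,\qquad A_0\ge2\delta-4Ux_2/L\ge\delta .
\end{align}
Put $q(\tau)=\langle N;Q\rangle_\tau$. Lemma~\ref{lem:corr} gives $-q'(\tau)=\langle N;\widehat{A_0}\rangle_\tau\ge\delta G(\tau)$. Since $q(\infty)=0$, the function $q$ is real and
\begin{align}
\delta\int_\tau^\infty G(s)\,\dd s\le q(\tau)\le2x_2G(\tau)+U|\re\langle N;W\rangle_\tau| .
\label{eq:sandwich}
\end{align}

We first use this at $\tau=0$. Here $\re\langle NW\rangle=\frac12\langle[N,W]\rangle$ and $[N,S_i^\pm]=\pm2(-1)^iS_i^\pm$. For $i\ne k$, rotation invariance gives $|\langle S_i^+S_k^-\rangle|=\frac12G_{ik}$. Thus $|\re\langle NW\rangle|\le\sum_{i,k}G_{ik}=G(0)$, and \eqref{eq:sandwich} yields $\chi\le CG(0)$. On the other hand, the Cauchy--Schwarz inequality gives
\[
G(0)^2\le\chi\,\langle N\widetilde HN\rangle=\tfrac12\chi\,\langle[N,[H,N]]\rangle\le CL\chi .
\]
Hence $G(0)\le CL$ and $\chi\le CL$. Lemma~\ref{lem:gap} now gives $\gamma\ge c/L$.

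For general $\tau$, we use \eqref{eq:triangle}, $|w|\le1$, and Cauchy--Schwarz:
\begin{align}
|\langle N;W\rangle_\tau|\le\sum_{i,k}\sqrt{G_{ik}}\sqrt{G_i(\tau)G_k(\tau)}\le\sqrt{G(0)}\,G(\tau)\le C\sqrt L\,G(\tau).
\end{align}
Therefore $\int_\tau^\infty G\le C\sqrt L\,G(\tau)$. The function $G$ is a finite positive combination of decaying exponentials. Letting $\tau\to\infty$ shows that the slowest rate is at least $c/\sqrt L$.

It remains to prove uniqueness. The set of $t\in\mathcal U_L$ with a unique ground state is relatively open, and the bound $\gamma\ge c/L$ makes it closed. It contains the configurations whose odd bonds vanish. Indeed, these are products of two-site systems, each with the simple lowest eigenvalue $-\sqrt{U^2/4+4|t_j|^2}$. By connectedness, the set is all of $\mathcal U_L$.
\end{proof}

To pass from decay in imaginary time to insensitivity to the flux, we split the flux between distant bonds, as in \cite{Watanabe}, and use a Gaussian filter, as in \cite{HK}. The gap $c/L$ would be too small for this argument. What makes it work is that currents only excite energies above $\mu$.

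\begin{proof}[Proof of Theorem~\ref{thm:flux}]
Only the flux estimate remains. Put phases $\theta$ and $\theta'$ on bonds $L$ and $n$, with $\theta+\theta'=\Phi$. Let $V=\partial_\theta H$ and $V'=\partial_{\theta'}H$. Let $\nu$ be the real part of the spectral measure of $\widetilde H$ for the pair $V\Omega,V'\Omega$. Its total variation is at most $C$, and second-order perturbation theory gives
\begin{align}
\partial_\Phi^2\lambda^\Phi=\partial_\theta\partial_{\theta'}E_0=-2\int_{\omega>0}\frac{\dd\nu(\omega)}\omega .
\label{eq:curvature}
\end{align}
We have $V=\ii\widehat A$ with $A=-\ii\g\,\partial_\theta X$ Hermitian. By \eqref{eq:domination} and Theorem~\ref{thm:decay}, $\langle V;V\rangle_\tau\le CG(0)e^{-\mu\tau}$. So $V\Omega$ has no spectral weight in $(0,\mu)$, and neither has $\nu$.

Write $V_s=e^{\ii sH}Ve^{-\ii sH}$. The operators $V$ and $V'$ are even, and their supports are at distance $n-1$. The Lieb--Robinson bound \cite{LR,NSY} gives
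\begin{align}
\Bigl|\int\sin(s\omega)\,\dd\nu(\omega)\Bigr|=\tfrac14\bigl|\langle[V_{-s}-V_s,V']\rangle\bigr|\le C\min\{1,e^{C|s|-cL}\}.
\label{eq:LR}
\end{align}
Let $\zeta$ be a centered Gaussian variable of variance $L^{3/2}$. For $\omega>0$,
\[
\frac1\omega=\frac{e^{-L^{3/2}\omega^2/2}}\omega+\mathbb E\int_0^{|\zeta|}\sin(s\omega)\,\dd s .
\]
Insert this in \eqref{eq:curvature}. The first term contributes at most $e^{-c\sqrt L}$, since $\omega\ge c/\sqrt L$. For the second, split according to whether $|\zeta|\le c_1L$, with $c_1$ small. By \eqref{eq:LR} and the Gaussian tail bound, it too contributes at most $e^{-c\sqrt L}$. Thus $|\partial_\Phi^2\lambda^\Phi|\le e^{-c\sqrt L}$ for all $\Phi$. As $\lambda^\Phi$ is $2\pi$-periodic, the theorem follows.
\end{proof}

\section{Loss of Period Two}
\label{sec:examples}
Throughout this section, $L=2n$ with $n$ even. At $U=0$,
\begin{align}
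\ell_L(a,b)=-\frac2n\sum_{\theta\in\frac{2\pi}n\mathbb Z/2\pi\mathbb Z}|b+ae^{\ii\theta}|,\qquad
|b+ae^{\ii\theta}|^2=(a+b)^2\cos^2\tfrac\theta2+(a-b)^2\sin^2\tfrac\theta2 .
\label{eq:free}
\end{align}
The sum includes $\theta=\pi$, which is a zero mode of the uniform ring. Near the uniform ring, this mode reverses the sign of the defect.

\subsection{The long-wave instability}
The perturbative analysis in \cite{LN} singles out distortions of wavelength $L$. We show that they have negative defect for every $L\equiv0\pmod 4$.

\begin{lemma}[Negative defect]
\label{lem:negative}
Let $U=0$, and let $b/a<1$ be sufficiently close to $1$, depending on $L$. Let $t$ have even bonds $a$ and odd bonds $b_m=b+\varepsilon\cos(2\pi m/n)$, $m=1,\dots,n$. Then $\F[\lambda^0](t)<0$ for all sufficiently small $\varepsilon>0$.
\end{lemma}
\begin{proof}
By homogeneity, take $a=1$. Then $\lambda^0(t)=-2\tr|M|$, where $M$ is $\operatorname{diag}(b_m)$ plus the cyclic shift on $\mathbb C^n$. At $\varepsilon=0$, the Fourier basis diagonalizes $M$, with eigenvalues $b+e^{\ii\theta}=r_\theta e^{\ii\phi_\theta}$ and $r_\theta>0$. We use the expansion
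\[
\tr|\operatorname{diag}(r_k)+Y|=\sum_kr_k+\re\tr Y+\frac14\sum_{k,l}\frac{|Y_{kl}-\overline{Y_{lk}}|^2}{r_k+r_l}+O(\norm Y^3),
\]
which follows by writing the trace norm as a maximum over unitaries. For a perturbation $u_m$ of the odd bonds, the second-order term is $\sum_q|\hat u(q)|^2\Pi(q)$, where $\hat u(q)=n^{-1}\sum_mu_me^{-\ii qm}$ and
\[
\Pi(q)=\sum_\theta\frac{\sin^2\bigl(\frac12(\phi_\theta+\phi_{\theta+q})\bigr)}{r_\theta+r_{\theta+q}}=\Pi(-q).
\]
Each $t^{(j)}$ is a constant perturbation of the odd bonds. Consequently,
\begin{align}
\F[\lambda^0](t)=-2\bigl[\Pi(2\pi/n)-\Pi(0)\bigr]\,\frac1n\sum_m(b_m-b)^2+O(\varepsilon^3).
\end{align}

Now let $b\uparrow1$. For $|\theta|<\pi$, we have $r_\theta\to2\cos(\theta/2)$ and $\phi_\theta\to\theta/2$. At $\theta=\pi$, we have $r_\pi\to0$ and $\phi_\pi=\pi$, so this mode contributes exactly zero to $\Pi(0)$. With $\eta=\pi/n$ and $k(s)=\cos^2s/\sin s$, the limits are
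\[
4\Pi(0)\to2\sum_{m=1}^{n/2}k(m\eta),\qquad
4\Pi(2\pi/n)\to2+\frac2{\sin\eta}+\frac2{\cos(\eta/2)}\sum_{m=2}^{n/2}k\bigl((m-\tfrac12)\eta\bigr).
\]
The terms $2+2/\sin\eta$ come from the two pairs containing $\theta=\pi$. Since $k$ decreases on $(0,\pi/2]$ and $k(\eta)\le1/\sin\eta$, the second limit exceeds the first by at least $2$.
\end{proof}

\subsection{Choosing the elastic energy}
\begin{lemma}[Prescribed wells]
\label{lem:wells}
Let $\Sigma\subset(0,\infty)$ be compact and $f_0:\Sigma\to\mathbb R$ continuous. Then
\begin{align}
f(p)=\min_{s\in\Sigma}\bigl[f_0(s)+5|p-s|\bigr]
\end{align}
is admissible. For every $U$, its zero-flux and infinite-chain minimizers are those of the corresponding problems with hoppings in $\Sigma$ and elastic energy $f_0$.
\end{lemma}
\begin{proof}
The function $f$ is Lipschitz, has slope $5$ at infinity, and satisfies $f\le f_0$ on $\Sigma$. Both $\lambda^0$ and $\ell_\infty$ are $2$-Lipschitz in each hopping. Replacing each $t_j$ by a point $s_j$ that attains the minimum defining $f(t_j)$, and $f$ by $f_0$, lowers the energy by at least $3\sum_j|t_j-s_j|$.
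\end{proof}
It therefore suffices to construct $\Sigma$ and $f_0$. Below, $e_L$ and $\E_L$ are computed with $f_0$.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
First let $U=0$, and take $t$ from Lemma~\ref{lem:negative}. On $\Sigma=\{a,b_1,\dots,b_n\}$, set
\[
f_0(a)=-\tfrac12\ell_L(a,a),\qquad f_0(b_m)=-\ell_L(a,b_m)-f_0(a).
\]
Then $e_L(a,a)=e_L(a,b_m)=0$. As $\varepsilon\to0$, $e_L(b_m,b_{m'})$ tends to $\ell_L(a,a)+\ell_L(b,b)-2\ell_L(a,b)$, which is positive by \eqref{eq:free}. For small $\varepsilon$, all period-two configurations thus have nonnegative energy, while $\E_L(t)=\F[\lambda^0](t)<0$.

For general $U$, multiply the wells and the values of $f_0$ by a large common factor. This multiplies the free energy difference just found by the same factor, whereas the interaction changes each energy by at most $|U|L/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
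We take $\Sigma=\{1\}\cup\bigcup_k\Sigma_k\subset[\frac12,2]$, with finite sets $\Sigma_k\not\ni1$ converging to $1$, and $f_0(1)=0$. In \eqref{eq:free}, use $\sqrt{A^2+B^2}\le A+B^{3/2}A^{-1/2}$ for $A>0$, $B\ge0$, and the integrability of $|\cos(\theta/2)|^{-1/2}$. For an absolute constant $C_0$, this gives
\begin{align}
e_\infty(p,p')-e_\infty(1,1)\ge\rho(p)+\rho(p'),\qquad
\rho(p):=f_0(p)-\frac4\pi(p-1)-C_0|p-1|^{3/2}.
\label{eq:excess}
\end{align}
We will arrange that $\rho>0$ on every $\Sigma_k$. Then $(1,1)$ is the unique infinite-chain minimizer.

Suppose $\Sigma_1,\dots,\Sigma_{k-1}$ have been chosen. The convergence $\ell_L\to\ell_\infty$ is uniform on $[\frac12,2]^2$. By \eqref{eq:excess}, for all large $L$, every pair containing one of these earlier wells has $e_L(p,p')>e_L(1,1)$, whatever wells with $\rho>0$ are added later. Choose such an $L=L_k=2n>L_{k-1}$, with $n$ even and large.

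Provisionally assign the cost $\frac4\pi\xi+|\xi|/n$ to the points $1+\xi$ with $\xi\in\{0,\pm h\}$. We have $\ell_L(1,1)=-\frac4n\cot\frac\pi{2n}=-\frac8\pi+O(n^{-2})$. Separating the mode $\theta=\pi$ in \eqref{eq:free} gives
\[
e_L(1+\xi,1+\xi')-e_L(1,1)=\frac{|\xi|+|\xi'|-2|\xi-\xi'|}n+O(h/n^2)+O_n(h^2).
\]
For small $h$, the pair $(a,b)=(1+h,1-h)$ is thus strictly best among these pairs, up to order. Also $\rho(a),\rho(b)>0$, and Lemma~\ref{lem:negative} applies.

Let $\Sigma_k=\{a,b_1,\dots,b_n\}$. Keep the cost of $a$, and choose $f_0(b_m)$ so that every $e_L(a,b_m)$ equals the provisional value $e_*=e_L(a,b)$. For small $\varepsilon$, we have $\rho>0$ on $\Sigma_k$, and all other pairs from $\Sigma_k\cup\{1\}$ have energy strictly above $e_*$. At each later stage, take $h$ so small that the new wells are distinct from the old ones and these finitely many strict inequalities survive when $1$ is replaced by a new well. We may also make $f_0$ continuous at $1$.

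On the ring of length $L_k$, every period-two configuration then has energy at least $ne_*$. The configuration of Lemma~\ref{lem:negative} has energy $ne_*+\F[\lambda^0](t)<ne_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
Take the finite set $\Sigma$ and the function $f_0$ from part (i) at $U=U_1$. After a small perturbation, $f_0$ has a unique minimum point $p_0$. Add one distant well $P$, with $f_0(P)=2P+\kappa$. There are finitely many configurations, and we let $P\to\infty$.

If two adjacent bonds equal $P$, the energy tends to $+\infty$. Indeed, their joint hopping term has norm $2\sqrt2P<4P$. Otherwise, the $P$-bonds form $r\le n$ disjoint dimers. In the free ground state of a dimer, the interaction has zero expectation and the particle number is fixed. First-order perturbation theory therefore shows that the energy converges to
\begin{align}
r\kappa+\sum_{t_j\ne P}f_0(t_j)+\lambda_{\mathrm{rest}}(U),
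\label{eq:limit}
\end{align}
where $\lambda_{\mathrm{rest}}(U)$ is the ground-state energy of the sites not covered by dimers.

If $r<n$, then $\lambda_{\mathrm{rest}}(U_1)<\lambda_{\mathrm{rest}}(0)$. To see this, let $Y=\sum(n_{j\uparrow}-\frac12)(n_{j\downarrow}-\frac12)$, summed over the uncovered sites. Consider the uniform mixture of their free ground states. Particle--hole symmetry and independence of the two spin species give
\[
\langle Y\rangle=0,\qquad\langle Y^2\rangle=\sum_{i,j}\bigl\langle(n_{i\uparrow}-\tfrac12)(n_{j\uparrow}-\tfrac12)\bigr\rangle^2>0 .
\]
At $U=U_1$ this state has mean energy $\lambda_{\mathrm{rest}}(0)$ and positive energy variance, which proves the claim.

Among configurations with $r=n$, the limit \eqref{eq:limit} is minimized only by $d(P,p_0)$ and its translate. Its value $A(\kappa)=n(\kappa+f_0(p_0))$ does not depend on $U$. Let $B(\kappa,U)$ be the minimum of \eqref{eq:limit} over $r<n$. The continuous function $A(\kappa)-B(\kappa,0)$ increases strictly from $-\infty$ to $+\infty$. For $\kappa$ just below its zero,
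\[
B(\kappa,U_1)<A(\kappa)<B(\kappa,0).
\]
These strict comparisons persist for large finite $P$. At $U=0$, the minimizers are $d(P,p_0)$ and its translate. At $U=U_1$, no period-two configuration that uses $P$ is a minimizer. By part (i), neither is any period-two configuration with values in $\Sigma$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Asano} T. Asano, Theorems on the partition functions of the Heisenberg ferromagnets, \emph{J. Phys. Soc. Japan} 29 (1970), 350--359.
\bibitem{Frohlich} H. Fr\"ohlich, On the theory of superconductivity: the one-dimensional case, \emph{Proc. Roy. Soc. A} 223 (1954), 296--305.
\bibitem{GS} M. Garcia Arroyo and \'E. S\'er\'e, Existence of kink solutions in a discrete model of the polyacetylene molecule, preprint (2012).
\bibitem{GKS} D. Gontier, A. Kouand\'e and \'E. S\'er\'e, Phase transition in the Peierls model for polyacetylene, \emph{Ann. Henri Poincar\'e} 24 (2023).
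\bibitem{GRS} F. Guerra, L. Rosen and B. Simon, Correlation inequalities and the mass gap in $P(\phi)_2$. III, \emph{Comm. Math. Phys.} 41 (1975), 19--32.
\bibitem{HK} M. B. Hastings and T. Koma, Spectral gap and exponential decay of correlations, \emph{Comm. Math. Phys.} 265 (2006), 781--804.
\bibitem{JJ} A. Jaffe and B. Janssens, Characterization of reflection positivity: Majoranas and spins, \emph{Comm. Math. Phys.} 346 (2016); arXiv:1506.04197.
\bibitem{JP} A. Jaffe and F. L. Pedrocchi, Reflection positivity for Majoranas, \emph{Ann. Henri Poincar\'e} 16 (2015); arXiv:1305.1792.
\bibitem{KL} T. Kennedy and E. H. Lieb, Proof of the Peierls instability in one dimension, \emph{Phys. Rev. Lett.} 59 (1987), 1309--1312.
\bibitem{Lieb89} E. H. Lieb, Two theorems on the Hubbard model, \emph{Phys. Rev. Lett.} 62 (1989), 1201--1204.
\bibitem{Lieb94} E. H. Lieb, Flux phase of the half-filled band, \emph{Phys. Rev. Lett.} 73 (1994), 2158--2161.
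\bibitem{LN} E. H. Lieb and B. Nachtergaele, Stability of the Peierls instability for ring-shaped molecules, \emph{Phys. Rev. B} 51 (1995), 4777--4791; arXiv:cond-mat/9410100.
\bibitem{LR} E. H. Lieb and D. W. Robinson, The finite group velocity of quantum spin systems, \emph{Comm. Math. Phys.} 28 (1972), 251--257.
\bibitem{LS} E. H. Lieb and A. D. Sokal, A general Lee--Yang theorem for one-component and multicomponent ferromagnets, \emph{Comm. Math. Phys.} 80 (1981), 153--179.
\bibitem{LHS} H. C. Longuet-Higgins and L. Salem, The alternation of bond lengths in long conjugated chain molecules, \emph{Proc. Roy. Soc. A} 251 (1959), 172--185.
\bibitem{Mastropietro} V. Mastropietro, Peierls instability with electron-electron interaction: the commensurate case, arXiv:cond-mat/0111164.
\bibitem{NSY} B. Nachtergaele, R. Sims and A. Young, Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems, \emph{Contemp. Math.} 717 (2018), 93--115.
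\bibitem{Newman} C. M. Newman, Inequalities for Ising models and field theories which obey the Lee--Yang theorem, \emph{Comm. Math. Phys.} 41 (1975), 1--9.
\bibitem{Peierls} R. E. Peierls, \emph{Quantum Theory of Solids}, Clarendon Press, 1955.
\bibitem{PL} O. Penrose and J. L. Lebowitz, On the exponential decay of correlation functions, \emph{Comm. Math. Phys.} 39 (1974), 165--184.
\bibitem{SQT} S.-Q. Shen, Z.-M. Qiu and G.-S. Tian, Ferrimagnetic long-range order of the Hubbard model, \emph{Phys. Rev. Lett.} 72 (1994), 1280--1282.
\bibitem{SSH} W. P. Su, J. R. Schrieffer and A. J. Heeger, Solitons in polyacetylene, \emph{Phys. Rev. Lett.} 42 (1979), 1698--1701.
\bibitem{UK} D. B. Uglov and V. E. Korepin, The Yangian symmetry of the Hubbard model, \emph{Phys. Lett. A} 190 (1994), 238--242; arXiv:hep-th/9310158.
\bibitem{Vesentini} E. Vesentini, On the subharmonicity of the spectral radius, \emph{Boll. Un. Mat. Ital.} (4) 1 (1968), 427--429.
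\bibitem{Watanabe} H. Watanabe, Insensitivity of bulk properties to the twisted boundary condition, \emph{Phys. Rev. B} 98 (2018), 155137.
\bibitem{Weingarten} D. Weingarten, Mass inequalities for quantum chromodynamics, \emph{Phys. Rev. Lett.} 51 (1983), 1830--1833.
\end{thebibliography}
\end{document}
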